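\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{ou}{Okuda--Ueno expansion}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bfk}{{\boldsymbol k}}
\newcommand{\bfc}{{\boldsymbol c}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}

\title{Linear Independence of Ohno Sums\\ and\\
Difference Equations for Mellin Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a theorem of Ball--Rivoal type for the sums of multiple zeta
values that occur in the Ohno relation. For every admissible index
$\bfk$, the Ohno sums $O_0(\bfk),\dots,O_s(\bfk)$ span a $\Q$-vector space
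of dimension at least $c\log s$ for large $s$. The bound holds uniformly
for all nonzero complex linear combinations of their generating functions
in bounded weight. It also holds for multiple zeta values in which one
entry varies and the others are fixed. The proof combines the
Okuda--Ueno expansion of the generating functions with a bound for the
relations, with arbitrary rational coefficients, among truncated Taylor
series of solutions of a unipotent difference equation.
\end{abstract}

\section{Introduction}

\subsection{Definitions and examples}

An index is a finite sequence $\bfk=(k_1,\dots,k_n)$ of positive
integers. Its weight is $|\bfk|=k_1+\dots+k_n$, and it is admissible if
$n\ge1$ and $k_1\ge2$. The multiple polylogarithm (MPL) and, for
admissible $\bfk$, the multiple zeta value (MZV) are
\[
 \Li_{\bfk}(z)=\sum_{m_1>\dots>m_n>0}
   \frac{z^{m_1}}{m_1^{k_1}\cdots m_n^{k_n}},
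 \qquad \zeta(\bfk)=\Li_{\bfk}(1).
\]
We put $\Li_\emptyset=1$ and $\zeta(\emptyset)=1$.

\begin{defn}
The Ohno sums of an admissible index $\bfk$ and their generating function
are
\[
 O_l(\bfk)=\sum_{\substack{c_1+\dots+c_n=l\\ c_j\ge0}}
   \zeta(k_1+c_1,\dots,k_n+c_n),\qquad
 f(\bfk;\lambda)=\sum_{l\ge0}O_l(\bfk)\lambda^l .
\]
For a power series $f=\sum a_l\lambda^l$ with complex coefficients we
write
\[
 D_s(f)=\dim_\Q\,(\Q a_0+\dots+\Q a_s).
\]
\end{defn}

Ohno \cite{Oh} showed that $f(\bfk;\lambda)$ does not change when $\bfk$
is replaced by its dual. Okuda and Ueno \cite{OU} expanded
$f(\bfk;\lambda)$ in Mellin transforms of MPLs, and Hirose, Murahara,
Onozuka and Sato \cite{HMOS} found further linear relations among these
functions. Here we ask the opposite question: how many of the numbers
$O_l(\bfk)$ can be shown to be linearly independent?

The index $(2,2)$ shows both the mechanism and the difficulty. The sum
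formula gives $O_l(2,2)=\zeta(l+4)-\zeta(l+3,1)$. Put $t=-\lambda$ and
\[
 H(t)=\sum_{m>0}\frac{t}{m(m+t)},\qquad
 J(t)=-\zeta(2)+\sum_{m_1>m_2>0}\frac{t}{m_1(m_1+t)m_2}.
\]
Then
\begin{gather}
 t^3f((2,2);-t)=H(t)+tJ(t),\label{eq.ex}\\
 H(t)-H(t-1)=\frac1t,\qquad J(t)-J(t-1)=\frac{H(t)}t.\label{eq.exdiff}
\end{gather}
If all the $O_l(2,2)$ were rational, \eqref{eq.ex} would be a linear
relation among $1,H,J$ over $\Q[[t]]$, and \eqref{eq.exdiff} would carry it
from the origin to every positive integer. The shifts bring in the Taylor
coefficients of $H$, on which we have made no assumption. We also have no
bound for the heights of the coefficients of the relation. We will show
that such a relation nevertheless cannot hold to high order.

\subsection{Main results and organization}

\begin{thm}\label{thm.main}
For each $w\ge2$ there are constants $c_w>0$ and $s_w$ with the following
property. Let
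\[
 f(\lambda)=\sum_{\bfk}\alpha_{\bfk}f(\bfk;\lambda),
 \qquad\alpha_\bfk\in\C,
\]
where $\bfk$ runs over the admissible indices of weight at most $w$. If
$f\ne0$, then
\[
 D_s(f)\ge c_w\log s\qquad\text{for all }s\ge s_w .
\]
In particular, for every admissible $\bfk$, infinitely many of the Ohno
sums $O_l(\bfk)$ are linearly independent over $\Q$.
\end{thm}

The constants do not depend on the $\alpha_\bfk$, which may be
transcendental. So a relation among Ohno sums that holds modulo a number
field must hold exactly.

\begin{cor}\label{cor.rigid}
For all $w$ and $d$ there is an integer $L$ with the following property.
If the numbers $\sum_{|\bfk|\le w}\alpha_\bfk O_l(\bfk)$, $0\le l\le L$,
lie in one number field of degree $d$, then
$\sum\alpha_\bfk O_l(\bfk)=0$ for every $l\ge0$.
\end{cor}

The same method applies to individual MZVs.

\begin{thm}\label{thm.entry}
Let $\bfk=(k_1,\dots,k_n)$ be admissible and $1\le i\le n$. There is $c>0$
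such that, for all large $s$, the numbers
\[
 \zeta(k_1,\dots,k_{i-1},k_i+l,k_{i+1},\dots,k_n),\qquad 0\le l\le s,
\]
span a $\Q$-vector space of dimension at least $c\log s$.
\end{thm}

The model for these statements is the theorem of Ball and Rivoal \cite{BR}
that the odd zeta values up to $\zeta(s)$ span a space of dimension
$\gg\log s$. Fischler \cite{Fi} improved this to $\gg\sqrt{s/\log s}$; see
\cite{FLSZ} for recent work on the number of irrational values. The closest
general result we know is that of Fischler and Rivoal \cite{FR} (see also
\cite{Le}). For a non-polynomial $G$-function $\sum A_mz^m$, such as an MPL,
and an algebraic $\alpha\neq0$ inside its disc of convergence, they prove a
logarithmic lower bound for the span of the numbers
$\sum_mA_m\alpha^m/(m+n)^l$, taken over $l\le s$ and over \emph{all}
shifts $n\ge1$. An Ohno sum corresponds to a single shift, to a point on
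the boundary, and to coefficients that themselves involve MZVs.

Our proof uses an interpolation determinant in the sense of Laurent
\cite{La}, together with a difference analogue of Shidlovskii's lemma
\cite{Sh}. The passage to a minimal subsystem is the usual semistability
reduction, and the powers of binomial polynomials are those familiar from
the theory of linear forms in logarithms (see \cite{Wa}).

In Section~\ref{sec.sys} we introduce unipotent systems and state the
basic estimate, Proposition~\ref{prop.key}. From it we derive a lower
bound for $D_s$ (Section~\ref{sec.taylor}), which we apply to Mellin
transforms of MPLs (Section~\ref{sec.mellin}).
Section~\ref{sec.proof} contains the proofs of the results above and two
examples. Proposition~\ref{prop.key} is proved in Section~\ref{sec.key}.

\section{Unipotent systems and their properties}\label{sec.sys}

\subsection{Systems}

Let $\mathcal O$ be the ring of holomorphic functions on $\re t>-1$ which
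have at most polynomial growth on each closed half-plane contained in it.
By Cauchy's formula, $\mathcal O$ is stable under $\partial=d/dt$.

\begin{defn}
Let $w\ge1$. A (unipotent) system of weight at most $w$ is a
finite-dimensional $\Q$-subspace $V\subset\mathcal O$ with a filtration
$V_0\subset\dots\subset V_w=V$ such that, for $G\in V_i$,
\begin{equation}\label{eq.sys}
 G(t)-G(t-1)\in\sum_{j=1}^it^{-j}V_{i-j}\qquad(\re t>0).
\end{equation}
We put $V_i=0$ for $i<0$ and $V_i=V$ for $i>w$.
\end{defn}

For instance, $1,H,J$ span a system of weight at most $2$. The space $V_0$
may contain several $\Q$-linearly independent complex constants.

\begin{lem}\label{lem.deriv}
If $W$ is a system of weight at most $w$ and $B\ge1$, then
$V=W+\partial W+\dots+\partial^{B-1}W$ is a system of weight at most $w+B$.
\end{lem}

\begin{proof}
Put $V_i=\sum_{b<B}\partial^bW_{i-b}$ and apply the Leibniz rule to
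\eqref{eq.sys}.
\end{proof}

Let $Y={}^t(Y_1,\dots,Y_\mu)$ be a basis of a system $V\neq0$, adapted to
the filtration. Choosing an expression \eqref{eq.sys} for each $Y_\alpha$,
we obtain
\begin{equation}\label{eq.A}
 Y(t-1)=A(t)Y(t),\qquad A(t)=1+\sum_{j=1}^wt^{-j}A_j ,
\end{equation}
where the $A_j$ are strictly lower triangular rational matrices. We
identify a row vector $v\in\Q^\mu$ with $vY\in V$. Right multiplication by
$A_j$ then maps $V_i$ into $V_{i-j}$. Hence a subspace of $V$ that is
stable under all the $A_j$ is again a system, with the induced filtration.

For a column vector $Q$ of functions put $(\sigma Q)(t)=A(t+1)Q(t+1)$. Then
$\sigma Y=Y$, and $(\sigma^nQ)(t)=R_n(t)Q(t+n)$ with
\begin{equation}\label{eq.R}
\begin{split}
 R_n(t)&=A(t+1)\cdots A(t+n)\\
 &=\sum_{r\ge0}\ \sum_{\substack{1\le m_1<\dots<m_r\le n\\
        j_1,\dots,j_r\ge1,\ j_1+\dots+j_r\le w}}
   \frac{A_{j_1}\cdots A_{j_r}}{(t+m_1)^{j_1}\cdots(t+m_r)^{j_r}} .
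\end{split}
\end{equation}
The identity $Y(t)=R_n(t)Y(t+n)$ continues $Y$ meromorphically to $\C$.

\subsection{Truncated relations}

\begin{defn}
Put $\Lambda_s=\Q[t]/(t^s)$. For a system $V$, let $U_s(V)$ be the kernel
of the map
\[
 \Lambda_s\otimes_\Q V\longrightarrow\C[t]/(t^s),\qquad
 p\otimes G\longmapsto pG,
\]
given by Taylor expansion at $t=0$.
\end{defn}

Thus $U_s(V)$ consists of the row vectors $u\in\Lambda_s^\mu$ with
$uY\equiv0\bmod t^s$. Its dimension over $\Q$ is trivially at most
$\mu s$. The next proposition shows that it is much smaller once $\log s$
is large compared with $\mu$ and $\log w$.

\begin{prop}\label{prop.key}
Let $V$ be a system of weight at most $w$ and dimension $\mu$, and let $h$
and $s$ be positive integers. If $\dim_\Q U_s(V)>h\mu$, then
\[
 h\log(h/w)\le10\,\mu s .
\]
\end{prop}

We first draw the consequences, and give the proof in
Section~\ref{sec.key}. The following lemma will be used twice.

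\begin{lem}\label{lem.smith}
Let $X$ be a $\rho\times\rho$ matrix over $\Q[[t]]$ with $\det X\ne0$. The
kernel of the map $u\mapsto uX$ on $\Lambda_s^\rho$ has dimension at most
$\operatorname{ord}_{t=0}\det X$.
\end{lem}

\begin{proof}
We may assume that $X$ is diagonal with entries $t^{e_1},\dots,t^{e_\rho}$.
The kernel then has dimension $\sum_i\min(e_i,s)$.
\end{proof}

\section{Taylor coefficients of the solutions}\label{sec.taylor}

\begin{thm}\label{thm.sys}
Let $W$ be a system of weight at most $w$ and dimension at most $\nu$, and
let
\[
 g(t)=\sum_{j=0}^wt^jG_j(t),\qquad G_j\in W .
\]
If $g$ is not a rational function, then
\[
 D_s(g)\ge\frac{\log s}{41\,\nu^2}
\]
for all $s\ge s_0$, where $s_0$ depends only on $\nu$ and $w$.
\end{thm}

\begin{proof}
We first check that $g,g',g'',\dots$ are linearly independent over
$\C(t)$. Otherwise $g$ satisfies a linear differential equation with
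polynomial coefficients, so it has only finitely many poles. On the circle
$|t|=n-\frac12$ we have $|t+m|\ge\frac12$ for all integers $m$, and
$\re(t+n)>0$. So \eqref{eq.R}, applied to $W$, gives $|g(t)|\le n^{O(1)}$
there. By Liouville's theorem $g$ would be rational.

Put $D=D_s(g)$. We may assume that $D\le\log s$ and that $s$ is large. Set
\[
 B=2D+1,\qquad s'=s-2D,\qquad
 V=W+\partial W+\dots+\partial^{B-1}W .
\]
By Lemma~\ref{lem.deriv}, $V$ is a system of weight at most $w+B$. Its
dimension $\mu$ is at most $\nu B$. Let $Y$ be a basis of $V$. For $b<B$ we
can write $g^{(b)}=v_bY$, where $v_b\in\Q[t]^\mu$ has degree at most $w$.
Consider the maps
\[
 \Lambda_{s'}^B\xrightarrow{\ \phi\ }\Lambda_{s'}^\mu
 \xrightarrow{\ \psi\ }\C[t]/(t^{s'}),\qquad
 \phi\bigl((p_b)_b\bigr)=\sum_bp_bv_b,\quad \psi(u)=uY .
\]

The first $s'$ Taylor coefficients of $g,\dots,g^{(B-1)}$ lie in one
$\Q$-vector space of dimension $D$. Hence $\psi\phi$ has rank at most
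$Ds'$, and
\[
 \dim\ker\psi\phi\ge(B-D)s'>Bs'/2 .
\]
On the other hand, the $v_b$ are linearly independent over $\Q(t)$. So some
$B\times B$ minor of the matrix with rows $v_b$ is a nonzero polynomial, and
its degree is at most $Bw$. Lemma~\ref{lem.smith} gives
$\dim\ker\phi\le Bw$. Therefore
\[
 \dim U_{s'}(V)=\dim\ker\psi>B\Bigl(\frac{s'}2-w\Bigr)\ge h\mu,
 \qquad h:=\Bigl\lfloor\frac{s'/2-w}{\nu}\Bigr\rfloor .
\]
Proposition~\ref{prop.key} now yields
\[
 h\log\frac{h}{w+B}\le10\,\nu(2D+1)s .
\]
Since $D\le\log s$, the left hand side is $(1+o(1))(s\log s)/(2\nu)$, with
an error depending only on $\nu$, $w$ and $s$. Hence
$D\ge(1+o(1))(\log s)/(40\nu^2)$.
\end{proof}

\section{Mellin transforms of multiple polylogarithms}\label{sec.mellin}

Following \cite{OU}, for a nonempty index $\bfk$ we put
\[
 F(\bfk;\lambda)=\sum_{m_1>\dots>m_n>0}
   \frac1{(m_1-\lambda)\,m_1^{k_1}\cdots m_n^{k_n}} .
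\]
In the variable $t=-\lambda$ this is the Mellin transform
\[
 M_\bfk(t):=F(\bfk;-t)=\int_0^1\Li_\bfk(z)\,z^{t-1}dz ,
\]
which belongs to $\mathcal O$. We also put $M_\emptyset(t)=1/t$. For every
index $\bfk$, possibly empty, we set
$G_\bfk(t)=tM_{(1,\bfk)}(t)\in\mathcal O$. The next lemma is a form of
\cite[Proposition~3]{OU}.

\begin{lem}\label{lem.rec}
We have
\begin{align}
 G_\bfk(t)-G_\bfk(t-1)&=M_\bfk(t),\label{eq.rec1}\\
 tM_{(k_1,\dots,k_n)}(t)&=\zeta(k_1,\dots,k_n)
    -M_{(k_1-1,k_2,\dots,k_n)}(t)\qquad(k_1\ge2).\label{eq.rec2}
\end{align}
\end{lem}

\begin{proof}
Integration by parts gives
\[
 G_\bfk(t)=\int_0^1\Li_\bfk(z)\,\frac{1-z^t}{1-z}\,dz\qquad(\re t>-1),
\]
and \eqref{eq.rec1} follows. Equation \eqref{eq.rec2} comes from
$t/(m_1+t)=1-m_1/(m_1+t)$.
\end{proof}

\begin{prop}\label{prop.F}
Let $f\ne0$ be a complex linear combination of functions $F(\bfc;\lambda)$
with $|\bfc|<w$. Then
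\[
 D_s(f)\ge\frac{\log s}{41\cdot4^w}
\]
for all $s$ larger than a constant depending only on $w$.
\end{prop}

\begin{proof}
For $i\ge0$ let $\cH_i$ be the $\C$-span of $1$ and of the $G_\bfk$ with
$|\bfk|<i$. From the definitions and \eqref{eq.rec2} we get
\begin{equation}\label{eq.Min}
 M_\bfk\in\sum_{j=1}^it^{-j}\cH_{i-j}\qquad(|\bfk|<i).
\end{equation}
By \eqref{eq.rec1}, every $G\in\cH_i$ therefore satisfies
\[
 G(t)-G(t-1)=\sum_{j=1}^it^{-j}G^{[j]}(t)
 \qquad\text{with some } G^{[j]}\in\cH_{i-j}.
\]
Give $G$ the level $i$ and $G^{[j]}$ the level $i-j$, and repeat the
procedure with each $G^{[j]}$. By induction on $i$, this produces $2^i$
functions, including $G$.

By \eqref{eq.Min} we can write
\[
 g(t):=t^wf(-t)=\sum_{i=0}^{w-1}t^ig_i(t),\qquad g_i\in\cH_i .
\]
Apply the procedure to $g_0,\dots,g_{w-1}$, and let $W$ be the $\Q$-span of
all the functions obtained, filtered by level. This is a system of weight
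at most $w$ and dimension less than $2^w$. Since $D_s(f)\ge D_s(g)$, the
proposition follows from Theorem~\ref{thm.sys} once we know that $f$ is not
rational.

Write $f=\sum\beta_\bfc F(\bfc;\lambda)$ and
$\varphi(z)=\sum\beta_\bfc\Li_\bfc(z)=\sum_{m\ge1}b_mz^m$, so that
$f=\sum_mb_m/(m-\lambda)$. If $f$ is rational, then $\varphi$ is a
polynomial. Each MPL is an iterated integral of $dz/z$ and $dz/(1-z)$, so
its continuation along the negative real axis grows at most like a power of
$\log|z|$. Hence $\varphi$ is constant. As $\varphi(0)=0$, all the $b_m$
vanish, contrary to $f\ne0$.
\end{proof}

\section{Proofs and examples of the main results}\label{sec.proof}

\subsection{Proofs of Theorems~\ref{thm.main} and \ref{thm.entry}}

We use the following result \cite[Theorem~1]{OU}.

\begin{ou}
For every admissible index $\bfk$, the function $f(\bfk;\lambda)$ is a
finite linear combination of the functions $F(\bfc;\lambda)$, with
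coefficients that are rational multiples of MZVs (including
$\zeta(\emptyset)=1$).
\end{ou}

\begin{proof}[Proof of Theorem~\ref{thm.main} and Corollary~\ref{cor.rigid}]
There are finitely many indices of weight at most $w$. So there is $w'$,
depending only on $w$, such that their expansions involve only $\bfc$ with
$|\bfc|<w'$. Proposition~\ref{prop.F} gives the theorem with
$c_w=1/(41\cdot4^{w'})$. For the corollary, take $L\ge s_w$ with
$c_w\log L>d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.entry}]
For an index $\bfk$, assumed admissible if $i\ge2$, put
\begin{align*}
 F_i(\bfk;\lambda)
 &=\sum_{m_1>\dots>m_n>0}
   \frac1{(m_i-\lambda)\,m_1^{k_1}\cdots m_n^{k_n}}\\
 &=\sum_{l\ge0}\zeta(k_1,\dots,k_i+l+1,\dots,k_n)\,\lambda^l .
\end{align*}
Then $F_1=F$. For $i\ge2$, multiply out the two series in
\[
 \zeta(k_1,\dots,k_{i-1})\,F((k_i,\dots,k_n);\lambda)
\]
and sort the terms by the relative order of the summation variables. The
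terms in which all variables of the first factor exceed those of the second
give $F_i(\bfk;\lambda)$. Every other ordering gives some
$F_j(\bfc;\lambda)$ with $j<i$, and $c_1=k_1\ge2$ if $j\ge2$. By induction
on $i$, the function $F_i(\bfk;\lambda)$ is a linear combination of the
$F(\bfc;\lambda)$. It is nonzero, so Proposition~\ref{prop.F} applies.
\end{proof}

\subsection{Examples}

In low weight the systems are small. We have $H=G_\emptyset$ and
$J=G_{(1)}-\zeta(2)$.

For $\bfk=(2,2)$, equations \eqref{eq.ex} and \eqref{eq.exdiff} allow us to
take $\nu=3$ in Theorem~\ref{thm.sys}. Thus, for large $s$,
\[
 \dim_\Q\bigl\langle\,\zeta(l+4)-\zeta(l+3,1)\ :\ 0\le l\le s\,\bigr\rangle
 \ge\frac{\log s}{369}.
\]

For $\bfk=(3,1)$ the expansion given in \cite{OU} is
$2F(3)+F(1,2)-\zeta(2)F(1)$, where $\lambda$ is omitted. With
$I=G_{(2)}-\zeta(2)H+2\zeta(3)$, Lemma~\ref{lem.rec} gives
\begin{gather*}
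 t^3f((3,1);-t)=2H(t)-2\zeta(2)\,t+t^2I(t),\\
 I(t)-I(t-1)=-H(t)/t^2 .
\end{gather*}
Here $1,\zeta(2),H,I$ span a system, so $\nu=4$. For large $s$ we obtain
\[
 \dim_\Q\bigl\langle\,\zeta(l+4)-\zeta(2,l+2)\ :\ 0\le l\le s\,\bigr\rangle
 \ge\frac{\log s}{656}.
\]

\medskip
\noindent\textbf{Discussions}.\quad
MZVs of different weights are conjectured to satisfy no nontrivial linear
relation, which would give $D_s(f(\bfk;\lambda))=s+1$. Our bound falls far
short of this, and it does not prove that any specified Ohno sum is
irrational. In depth one the transcendence of $\pi$ already gives a linear
bound. The content of Theorem~\ref{thm.main} is that it holds for every
index and for arbitrary coefficients.

The logarithm arises in Section~\ref{sec.det} from the ratio of two radii,
and this ratio is limited by the poles of $Y$ at the negative integers. We
have not been able to replace $\log s$ by a power of $s$, as was done for
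odd zeta values in \cite{Fi}.

\section{Proof of Proposition~\ref{prop.key}}\label{sec.key}

The hypothesis implies $h<s$ and $\mu\ge1$. The conclusion is clear if
$h<4w$, so we assume $h\ge4w$. We may replace $V$ by a subsystem of least
dimension that satisfies the hypothesis, because the conclusion for that
subsystem implies the one for $V$. Thus we assume
\begin{equation}\label{eq.min}
 \dim U_s(\widetilde V)\le h\dim\widetilde V
 \qquad\text{for every subsystem }\widetilde V\ne V .
\end{equation}
Fix $Y$, $A$ and $\sigma$ as in Section~\ref{sec.sys}, and write
$U=U_s(V)\subset\Lambda_s^\mu$. All these data stay fixed, and implied
constants may depend on them. Let $N$ be an integer tending to infinity,
and put $K=hN$.

\subsection{A zero estimate}

\begin{lem}\label{lem.const}
Let $E\ne0$ be a $\Q(t)$-subspace of $\Q(t)^\mu$ with $\sigma E\subset E$.
Then $E=E_0\otimes\Q(t)$, where $E_0\subset\Q^\mu$ is stable under all the
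$A_j$.
\end{lem}

\begin{proof}
Let $\rho=\dim E$. In the lexicographically ordered standard basis,
$\bigwedge^\rho A(t)$ is lower triangular. Its diagonal entries are $1$,
and its other entries lie in $t^{-1}\Q[t^{-1}]$. Let $v$ be the generator
of the line $\bigwedge^\rho E$ whose first nonzero coordinate is $1$. Then
$\sigma v$ lies on the same line and has the same first nonzero coordinate,
so $\sigma v=v$.

Suppose that the coordinates of $v$ preceding $v_i$ are constant. Then
\[
 v_i(t)-v_i(t-1)\in t^{-1}\Q[t^{-1}].
\]
If $v_i$ had a pole, let $a$ and $b$ be its leftmost and rightmost poles in
one class modulo $\Z$. The difference would have poles at both $a$ and
$b+1$, which is impossible. So $v_i$ is a polynomial, its difference is
zero, and $v_i$ is constant.

Thus $E$ has constant Pl\"ucker coordinates, that is, $E=E_0\otimes\Q(t)$.
For $x\in E_0$ we have $A(t+1)x\in E$, and hence $A_jx\in E_0$ for all $j$.
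\end{proof}

\begin{lem}\label{lem.zero}
Let $N$ be large, and let $Q\in\Q[t]^\mu$ have degree less than $K$. If
\begin{equation}\label{eq.cond}
 u\cdot\sigma^nQ\equiv0\bmod t^s\qquad
 \text{for all }u\in U\text{ and }1\le n\le N,
\end{equation}
then $Q=0$.
\end{lem}

\begin{proof}
Suppose $Q\ne0$. Let $E$ be the $\Q(t)$-span of $Q,\sigma Q,\sigma^2Q,\dots$,
and let $\rho=\dim E$. Then $Q,\dots,\sigma^{\rho-1}Q$ is a basis of $E$,
and $E=E_0\otimes\Q(t)$ as in Lemma~\ref{lem.const}.

The annihilator $\widetilde V\subset V$ of $E_0$ is a subsystem of
dimension $\mu-\rho$. The restriction map $U\to\Lambda_s\otimes E_0^*$ has
kernel $U_s(\widetilde V)$. By \eqref{eq.min}, its image $\overline U$
satisfies
\[
 \dim\overline U\ge(h\mu+1)-h(\mu-\rho)=h\rho+1 .
\]

Using a basis of $E_0$, form the nonzero rational function
\[
 C(t)=\det(Q,\sigma Q,\dots,\sigma^{\rho-1}Q).
\]
The matrix $A(t)$ is unipotent, so its restriction to $E$ has determinant
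$1$. Therefore
\[
 C(t+n)=\det(\sigma^nQ,\dots,\sigma^{n+\rho-1}Q).
\]
For $1\le n\le N-\rho+1$ the matrix on the right is regular at $t=0$, and
by \eqref{eq.cond} it is annihilated modulo $t^s$ by $\overline U$.
Lemma~\ref{lem.smith} shows that $C$ vanishes to order at least $h\rho+1$
at each such $n$.

By \eqref{eq.R}, $C$ has at most $w\rho^2$ poles in $\C$, counted with
multiplicity, and $C(t)=O(t^{\rho K})$ at infinity. Hence
\[
 (h\rho+1)(N-\rho+1)\le\rho hN+w\rho^2 .
\]
Since $\rho\le\mu$, this is false for large $N$.
\end{proof}

\subsection{The determinant}\label{sec.det}

Fix a $\Q$-basis of $U$, represented by vectors $u\in\Z[t]^\mu$. Consider
the linear forms
\begin{equation}\label{eq.forms}
 Q\longmapsto\text{coefficient of $t^i$ in }\ u(t)R_n(t)Q(t+n),
\end{equation}
where $u$ runs over this basis, $0\le i<s$ and $1\le n\le N$. By
Lemma~\ref{lem.zero} we can select $\mu K$ of them that are linearly
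independent on the vectors of polynomials of degree less than $K$. Let
$\Delta\ne0$ be their determinant on the basis $t^ke_\alpha$, where
$0\le k<K$ and $e_1,\dots,e_\mu$ is the standard basis of $\Q^\mu$.

\begin{lem}\label{lem.lower}
We have
\[
 \log|\Delta|\ge\mu\binom K2\log N
   -\mu K^2\Bigl(1+\frac{s+w}h\Bigr)+o(N^2).
\]
\end{lem}

\begin{proof}
Let $d_N$ be the least common multiple of $1,\dots,N$. The prime number
theorem gives $\log d_N=N+o(N)$. For $k=aN+b<K$ with $0\le b<N$, put
\[
 P_k(t)=\binom tN^a\binom tb .
\]
This polynomial has degree $k$ and leading coefficient $1/(N!^a\,b!)$. For
$1\le c\le N$ we have
\[
 \binom{d_Nt}c=\frac{d_Nt}c\prod_{m=1}^{c-1}
   \Bigl(\frac{d_Nt}m-1\Bigr)\in\Z[t].
\]
By Vandermonde's identity it follows that $P_k(d_Nt+n)\in\Z[t]$.

Let $\delta$ be a common denominator for the entries of the finitely many
products $A_{j_1}\cdots A_{j_r}$ in \eqref{eq.R}. For $n\le N$, that formula
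shows that $\delta d_N^wR_n(d_Nt)$ has entries in $\Z[[t]]$. So each form
\eqref{eq.forms} takes on $P_ke_\alpha$ a value in
$(\delta d_N^{s+w})^{-1}\Z$. The determinant on the basis $P_ke_\alpha$ is
nonzero, and therefore
\[
 |\Delta|\ge(\delta d_N^{s+w})^{-\mu K}
   \prod_{k=aN+b<K}(N!^a\,b!)^\mu .
\]
Finally, $m!\ge N^me^{-N}$ for all $m\ge0$, so that
$N!^a\,b!\ge N^ke^{-(a+1)N}\ge N^ke^{-K}$.
\end{proof}

\begin{lem}\label{lem.upper}
Put $T=\lfloor h/w\rfloor\ge4$. Then
\[
 \log|\Delta|\le\mu\binom K2\log(2N)+K^2\log4
   -\frac{K^2}2\log\frac T2+o(N^2).
\]
\end{lem}

\begin{proof}
The forms \eqref{eq.forms} are defined on any vector $\Phi$ of functions
holomorphic on $|t|\le2N$. On $|t|=\frac12$ we have
$\|R_n(t)\|\le\prod_{m\le n}(1+O(1/m))\le N^{O(1)}$. By Cauchy's
inequality, the value of each form on $\Phi$ has modulus at most
\begin{equation}\label{eq.cauchy}
 N^{O(1)}\max_{|t|\le2N}\|\Phi(t)\| .
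\end{equation}

We now construct vectors on which all the forms vanish. Put $M=TN$, so that
$wM\le K$, and let $\gamma(t)=\prod_{m=1}^M(1+t/m)^w$. The matrix
\[
 (1+t/m)^wA(t+m)=(1+t/m)^w+\sum_{j=1}^wm^{-j}(1+t/m)^{w-j}A_j
\]
is a polynomial in $t$, and its norm on $|t|\le M$ is at most
$(1+M/m)^w(1+O(1/m))$. We have $Y(t)=R_M(t)Y(t+M)$ and
$\prod_{m\le M}(1+M/m)=\binom{2M}M\le4^M$. So $\gamma Y$ is holomorphic on
$|t|\le M$, where it is bounded by $4^KN^{O(1)}$.

Let $Y_\beta$ be a component of $Y$ with the least order of vanishing at
$0$, and let $y_0t^p$ be the first term of its Taylor series. Put
\[
 \Psi(t)=\frac{\gamma(t)}{y_0t^p}\,Y(t)=\sum_{j\ge0}\Psi_jt^j .
\]
The $\beta$-th coordinate of $\Psi_0$ is $1$, and
$\|\Psi_j\|\le4^KN^{O(1)}M^{-j}$. If a scalar function $q$ is holomorphic
at $n$, then
\[
 u\cdot\sigma^n(qY)=q(t+n)\,u(t)Y(t)\equiv0\bmod t^s .
\]
Hence all the forms \eqref{eq.forms} vanish on $t^k\Psi$ for every $k\ge0$.

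For $0\le k<K$, replace the basis vector $t^ke_\beta$ by
$\sum_{j<K-k}\Psi_jt^{j+k}$. This adds to it a combination of the
$t^{k'}e_\beta$ with $k'>k$ and of the $t^{k'}e_\alpha$ with
$\alpha\ne\beta$. The change of basis is unitriangular, so $\Delta$ is
unchanged. Each form takes opposite values on the new vector and on the
tail $\sum_{j\ge K-k}\Psi_jt^{j+k}$. Since $2N/M=2/T\le\frac12$, this tail
is bounded on $|t|\le2N$ by
\[
 N^{O(1)}(2N)^k\cdot4^K(2/T)^{K-k}.
\]
The other basis vectors $t^ke_\alpha$ are bounded there by $(2N)^k$.
Expanding the determinant and using \eqref{eq.cauchy}, we find
\[
 |\Delta|\le(\mu K)!\,N^{O(K)}\,(2N)^{\mu\binom K2}\,
   4^{K^2}\,(2/T)^{K(K+1)/2}.
\]
The first two factors are $e^{O(N\log N)}$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop.key}]
Compare Lemmas~\ref{lem.lower} and \ref{lem.upper}. The terms in $\log N$
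cancel. Dividing by $K^2/2$ and letting $N\to\infty$, we obtain
\[
 \log\frac T2\le2\log4+\mu\Bigl(\log2+2+\frac{2(s+w)}h\Bigr).
\]
Now $h/w\le2T$, $w/h\le\frac14$, $\mu\ge1$ and $h<s$. Therefore
\[
 \log\frac hw\le3\log4+\mu\Bigl(\log2+\frac52+\frac{2s}h\Bigr)
 \le\mu\Bigl(8+\frac{2s}h\Bigr)\le\frac{10\mu s}h . \qedhere
\]
\end{proof}

\end{document}
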